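\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[Forbidden Intersections in $\GL(n,q)$]{A Short Proof of the Forbidden Intersection Theorem for General Linear Groups}
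\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a family of matrices \emph{$(t-1)$-intersection-free} if no difference of two of its members has a kernel of dimension exactly $t-1$. Kelman, Lindzey, and Sheinfeld proved that for $n\ge Ct$ the largest such families in $\GL(n,q)$ are precisely the $t$-umvirates and their duals. Their proof rests on global hypercontractivity for matrix spaces and on an induction over the dimensions.

We give a short, self-contained proof of this theorem, with $C=1600$, that uses only linear algebra, Parseval's identity, and the Cauchy--Schwarz inequality. Hypercontractivity is replaced by a weak level-$d$ inequality with an elementary proof, and the induction is replaced by the choice of one restriction of minimum size.
\end{abstract}

\maketitle

\section{Introduction}

A family of $k$-element subsets of $\{1,\dots,n\}$ is \emph{$t$-intersecting} if any two members share at least $t$ elements. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR61}, when $n$ is large such a family is biggest if it consists of all sets containing $t$ given elements. The \emph{forbidden intersection problem} of Erd\H{o}s and S\'os asks what happens when only the intersection size $t-1$ is excluded. In many ranges of the parameters the answer is unchanged, though it is much harder to prove (see, e.g.,~\cite{FF85,KZ24}). This paper concerns the corresponding problem for invertible matrices over a finite field.

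\subsection{Intersection Problems for Matrices}

Let $q$ be a prime power and let $t\ge1$. A family $\cF\subseteq\F_q^{n\times n}$ is \emph{$(t-1)$-intersection-free} if $\dim\ker(A-B)\ne t-1$ whenever $A,B\in\cF$. Given a $t$-dimensional subspace $T\le\F_q^n$ and a linear map $\phi:T\to\F_q^n$, the family
\[
\cU=\{A\in\F_q^{n\times n}: A|_T=\phi\}
\]
is a \emph{$t$-umvirate}, and the family of its transposes is a \emph{dual $t$-umvirate}. Both are $(t-1)$-intersection-free, since the difference of two members has nullity at least $t$. A (dual) $t$-umvirate \emph{of $\GL(n,q)$} is a nonempty intersection of such a family with $\GL(n,q)$. Extending $\phi$ one basis vector at a time shows that its size is $\prod_{i=t}^{n-1}(q^n-q^i)$.

Ellis, Kindler, and Lifshitz~\cite{EKL23} showed that these are the extremal families in $\GL(n,q)$ once $n$ is large in terms of $t$. Independently, Ernst and Schmidt~\cite{ES23} obtained the same upper bound, for large $n$, for families in which all differences have nullity at least $t$. Kelman, Lindzey, and Sheinfeld~\cite[Theorem~2]{KLS26} then reached the range $n\ge Ct$, for an unspecified absolute constant $C$. We give a new proof of their theorem.

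\begin{thm}[Main Result]\label{thm:main}
Let $q$ be a prime power, $t\ge 1$, and $n\ge1600t$. Every $(t-1)$-intersection-free family $\cF\subseteq\GL(n,q)$ satisfies
\[
|\cF|\le\prod_{i=t}^{n-1}(q^n-q^i),
\]
with equality exactly when $\cF$ is a $t$-umvirate or a dual $t$-umvirate of $\GL(n,q)$.
\end{thm}

We have not tried to optimize the constant. The same proof applies to $\SL(n,q)$, as we explain at the end of Section~\ref{sec:gl}.

\subsection{The Stability Result and a Proof Sketch}

As in~\cite{EKL23,KLS26}, most of the work takes place in the additive group of all matrices. Let $\mu$ denote the uniform probability measure, so that a $t$-umvirate has measure $q^{-nt}$.

\begin{thm}[Stability]\label{thm:stability}
Let $n\ge1600t$, and let $\cF\subseteq\F_q^{n\times n}$ be $(t-1)$-intersection-free with $\mu(\cF)\ge q^{-nt-n/4}$. Then some $t$-umvirate or dual $t$-umvirate $\cU$ satisfies
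\[
\mu(\cF\setminus\cU)<q^{-4nt}.
\]
\end{thm}

A \emph{restriction} fixes some rows and columns in some basis, and a family is \emph{global} if no restriction increases its measure too much (see Section~\ref{sec:global}). The proof has three steps.

\begin{enumerate}[label=Step \arabic*,leftmargin=*]
\item \emph{(A Weak Level-$d$ Inequality):} We bound the Fourier weight of a family on the characters of rank $d$. After normalization, it is at most roughly $q^{dn}$ for any family that is not too sparse, and at most roughly $q^{5dn/6}$ if the family is also global.
\item \emph{(A Global Restriction Gives a Cover):} The relevant eigenvalues at rank $d$ are at most roughly $q^{-dn}$, which beats the geometric mean of the two bounds from Step~1. It follows that if $\cF$ is global and not too sparse in a small restriction, then almost all of $\cF$ agrees with that restriction on $t$ columns or on $t$ rows.
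\item \emph{(The Smallest Restriction):} We take such a restriction of minimum size $k$. If $k>t$, then Step~2 covers almost all of $\cF$ by few umvirates, and minimality makes $\cF$ sparse in each of them. Hence $k=t$, and the cover is a single umvirate.
\end{enumerate}
The error term $q^{-4nt}$ is so small that a crude count then gives Theorem~\ref{thm:main}.

\section{Related Work}

\subsection{Comparison with~\cite{KLS26}}

The closest earlier proof is that of Kelman, Lindzey, and Sheinfeld. We keep a framework that they share with Ellis, Kindler, and Lifshitz~\cite{EKL23}: pass to a pseudorandom restriction, compare Fourier weights with eigenvalues, and finish by showing that a matrix outside the umvirate excludes many matrices inside it. The quotient construction in Lemma~\ref{lem:omega} is a version of the one in Step~2 of~\cite{KLS26}, extended to allow some agreement on the fixed rows and columns.

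The simplifications are as follows.
\begin{itemize}
\item The proof in~\cite{KLS26} imports high-moment inequalities of Evra, Kindler, and Lifshitz~\cite{EvKL24}, which build on the Bonami-type lemma of~\cite{EKL22}. We need only Theorem~\ref{thm:level}, which is proved in full below.
\item In~\cite{KLS26} the eigenvalues are estimated from their exact formula~\cite{Del78}. Here an averaging argument suffices (Lemma~\ref{lem:eig}).
\item In~\cite{KLS26} the umvirate is found one constraint at a time, inside an induction over pairs of families of rectangular matrices. Here it is found at once (Section~\ref{sec:step3}).
\item The last step of~\cite{KLS26} counts the members of $\cF$ in neighboring umvirates, counts derangements of given determinant, and passes through $\SL(n,q)$. Here it is one construction (Lemma~\ref{lem:outside}).
\end{itemize}
The paper~\cite{KLS26} also treats rectangular matrices and pairs of families, which we do not pursue.

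\subsection{Other Sources}

The first use of Cauchy--Schwarz in Step~1 is the Hal\'asz--Montgomery argument for large values~\cite{Mon71}. Sorting frequencies by the overlap of their row and column spaces, and controlling the overlaps by restrictions, is in the spirit of~\cite{KMS23,EKL22}. Averaging a matrix character sum over row operations is a known device (see, e.g.,~\cite{LH12}). Step~3 is a one-round form of the spread approximation and peeling method of Kupavskii and Zakharov~\cite{KZ24}; see~\cite{IK26} for a version for subspaces. No result of these works is used in our proofs.

\section{Preliminaries}

Fix $q$ and $n$. A \emph{matrix space} is a space $\F_q^{m'\times n'}$ with $m',n'\le n$. We write $\row Y$ and $\col Y$ for the row space and column space of $Y$. A $d$-dimensional space has at most $q^{dh}$ subspaces of dimension $h$, and at most $q^{dh}$ of codimension $h$. Since $\prod_{i\ge1}(1-q^{-i})>1/4$, a uniformly random matrix has full rank with probability greater than $1/4$.

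\subsection{Fourier Analysis on Matrix Spaces}

Fix a nontrivial additive character $\psi$ of $\F_q$. The characters of a matrix space are $\chi_Y(A)=\psi(\sum_{i,j}Y_{ij}A_{ij})$, where $Y$ ranges over the same space. For a real function $f$, put
\[
\widehat f(Y)=\E[f\,\overline{\chi_Y}],\qquad W_d(f)=\sum_{\rank Y=d}|\widehat f(Y)|^2 .
\]
The weights $W_d(f)$ are unchanged by translations, changes of bases, and transposition. If $f$ is the indicator function of $\cF$, then $W_0(f)=\mu(\cF)^2$, and Parseval's identity gives $\sum_dW_d(f)=\mu(\cF)$.

\subsection{Global Restrictions}\label{sec:global}

For subspaces $T\le\F_q^{n'}$ and $S\le\F_q^{m'}$, let
\[
\cL_{T,S}=\{E\in\F_q^{m'\times n'}: E|_T=0,\ E^\top|_S=0\}.
\]
A \emph{restriction} is a coset $\rho=A_0+\cL_{T,S}$, taken together with the pair $(T,S)$. Its \emph{size} is $|\rho|=\dim T+\dim S$. In suitable bases, $\rho$ fixes $\dim T$ columns and $\dim S$ rows, so we regard $\rho$ and $\cL_{T,S}$ as matrix spaces. A restriction of $\rho$ is again a restriction of the original space, and the sizes add. Umvirates and their duals are the restrictions with $S=0$ and $T=0$, respectively.

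We write $f_\rho(E)=f(A_0+E)$ for $E\in\cL_{T,S}$, and $\mu_\rho(\cF)=|\cF\cap\rho|/|\cL_{T,S}|$.

\begin{definition}[Global]
A family $\cF$ is \emph{$\gamma$-global} if $\mu_\rho(\cF)\le\gamma^{|\rho|}\mu(\cF)$ for every restriction $\rho$. It is \emph{$\gamma$-global in} a restriction $\sigma$ if $\cF\cap\sigma$ is $\gamma$-global in the matrix space $\sigma$.
\end{definition}

A restriction $\rho$ has measure at least $q^{-n|\rho|}$, so \emph{every family is $q^n$-global}. For smaller $\gamma$ we have the following standard fact.

\begin{lem}[Global Restriction]\label{lem:global}
Given $\cF$, $\gamma\ge 1$, and a restriction $\sigma$, there is a restriction $\rho$ of $\sigma$ such that $\cF$ is $\gamma$-global in $\rho$ and $\mu_\rho(\cF)\ge\gamma^{|\rho|-|\sigma|}\mu_\sigma(\cF)$.
\end{lem}
\begin{proof}
Among the restrictions of $\sigma$, take one that maximizes $\mu_\rho(\cF)/\gamma^{|\rho|}$.
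\end{proof}

\section{Step 1: A Weak Level-$d$ Inequality}

The goal of this section is Theorem~\ref{thm:level}. The idea is that a large weight at rank $d$ forces a large weight on differences $Y-Z$ of matrices of rank $d$. If $Y-Z$ has rank $2d$, the weight has moved to a higher level, which cannot go on for long. If the rank is lower, then $Y$ and $Z$ overlap, and the overlap can be absorbed into a restriction. An extremal choice of level and restriction handles both cases together. We begin with two lemmas about overlaps.

\begin{lem}\label{lem:pairs}
For $0\le k\le2d$, let $\cP_k$ be the set of pairs $(Y,Z)$ of matrices of rank $d$ in a matrix space such that $\rank(Y-Z)=2d-k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(Y,Z)\in\cP_k$, then $\row Y\cap\row Z$ or $\col Y\cap\col Z$ has dimension at least $k/2$.
\item Any matrix $X$ equals $Y-Z$ for at most $(k+1)q^{nk+4d^2}$ pairs $(Y,Z)\in\cP_k$.
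\end{enumerate}
\end{lem}
\begin{proof}
Let $(Y,Z)\in\cP_k$ and $X=Y-Z$, and let $a$ and $b$ be the dimensions of the two intersections in (a). Take factorizations $Y=P_1Q_1$ and $Z=P_2Q_2$ with inner dimension $d$. Then
\[
X=\begin{pmatrix}P_1&-P_2\end{pmatrix}\begin{pmatrix}Q_1\\Q_2\end{pmatrix},
\]
and the two factors have ranks $2d-b$ and $2d-a$. Sylvester's rank inequality gives $2d-k\ge2d-a-b$. Thus $a+b\ge k$, which proves (a).

The space $\row Y+\row Z$ is spanned by $\row X$ and $k-a$ further vectors. Likewise, $\col Y+\col Z$ is spanned by $\col X$ and $k-b$ further vectors. This is at most $k$ vectors in total. Padding with zeros, we can therefore specify both spaces, given $X$, by $i$ row vectors and $k-i$ column vectors for some $0\le i\le k$. There are at most $(k+1)q^{nk}$ ways to do so. Both spaces have dimension at most $2d$, which leaves at most $q^{4d^2}$ choices for $Y$.
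\end{proof}

\begin{lem}\label{lem:link}
Let $g$ be a real function on a matrix space, and let $U$ be a space of row vectors of dimension $h\le d$. The matrix space has a partition into restrictions $\tau$ of size $h$, all of the same cardinality, such that
\[
\sum_{\substack{\rank Y=d\\ U\le\row Y}}|\widehat g(Y)|^2\le\E_\tau\,W_{d-h}(g_\tau),
\]
where $\tau$ is a uniformly random part. The same holds for column spaces.
\end{lem}
\begin{proof}
After a change of basis, $U$ is spanned by the first $h$ unit vectors. Split matrices after the $h$th column, as $A=(A_1\ A_2)$ and $Y=(Y_1\ Y_2)$, and let $\tau$ fix $A_1$. Then $\widehat{g_\tau}(Y_2)=\sum_{Y_1}\widehat g(Y_1\ Y_2)\chi_{Y_1}(A_1)$, so Parseval's identity in $A_1$ gives
\[
\E_\tau\,W_{d-h}(g_\tau)=\sum_{Y:\ \rank Y_2=d-h}|\widehat g(Y)|^2.
\]
If $\rank Y=d$ and $U\le\row Y$, then $\row Y_2\cong(\row Y)/U$ has dimension $d-h$. This proves the inequality, and transposing gives the one for columns.
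\end{proof}

\begin{thm}[Weak Level-$d$ Inequality]\label{thm:level}
Let $\ell$ be a positive integer, let $1\le\gamma\le q^n$, and put $\lambda=\gamma^{1/3}q^{2n/3+28\ell}$. If $f$ is the indicator function of a $\gamma$-global family in a matrix space and $\E[f]\ge q^{-n\ell}$, then
\[
W_d(f)\le\lambda^d\,\E[f]^2\qquad\text{for all }0\le d\le3\ell.
\]
\end{thm}

\begin{proof}
Put $\omega(d)=\lambda^dq^{-4d^2}$. Let $M$ be the least number such that
\begin{equation}\label{eq:M}
W_d(f_\rho)\le M\gamma^{|\rho|}\,\omega(d)\,\E[f_\rho]
\end{equation}
for all restrictions $\rho$ and all $0\le d\le3\ell$. It suffices to show that $M\le\E[f]$, since we may then take $\rho$ to be the whole space.

Suppose that $M>\E[f]$. Fix $\rho$ and $d$ that give equality in~\eqref{eq:M} and have $\E[f_\rho]>0$. Globalness rules out $d=0$. If $d>3\ell/2$, then $\omega(d)\ge q^{2nd/3}>q^{n\ell}>1/M$, and equality would contradict $W_d(f_\rho)\le\E[f_\rho]$. Hence
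\[
1\le d\le3\ell/2.
\]
Write $g=f_\rho$, $c(Y)=|\widehat g(Y)|$, and $\Lambda=M\gamma^{|\rho|}\E[g]$. By~\eqref{eq:M},
\begin{equation}\label{eq:levels}
W_d(g)=\Lambda\omega(d),\qquad W_e(g)\le\Lambda\omega(e)\quad\text{for }0\le e\le2d.
\end{equation}
In particular $\E[g]^2\le\Lambda$. Applying~\eqref{eq:M} to the restrictions in Lemma~\ref{lem:link}, whose measures $\E[g_\tau]$ average to $\E[g]$, we also get
\begin{equation}\label{eq:link}
\sum_{\substack{\rank Z=d\\ U\le\row Z}}c(Z)^2\le\Lambda\gamma^h\omega(d-h)\qquad\text{whenever }\dim U=h\le d,
\end{equation}
and the same bound for column spaces.

Let $u=\sum_{\rank Y=d}\widehat g(Y)\chi_Y$, so that $W_d(g)=\E[g\,\overline u]$. Since $g\ge0$, the Cauchy--Schwarz inequality gives $W_d(g)^2\le\E[g]\,\E[g|u|^2]$. Expanding $|u|^2$, we obtain
\begin{equation}\label{eq:halasz}
\Lambda^2\omega(d)^2\le\Lambda^{1/2}\sum_{k=0}^{2d}\Sigma_k,\qquad\text{where}\quad\Sigma_k=\sum_{(Y,Z)\in\cP_k}c(Y)c(Z)c(Y-Z).
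\end{equation}

Fix $k$ and put $h=\lceil k/2\rceil$. For a given $Y$, Lemma~\ref{lem:pairs}(a) says that each partner $Z$ has one of at most $2q^{dh}$ subspaces of dimension $h$ inside its row space or column space. So~\eqref{eq:levels} and~\eqref{eq:link} give
\[
\sum_{(Y,Z)\in\cP_k}c(Y)^2c(Z)^2\le\Lambda\omega(d)\cdot2q^{dh}\,\Lambda\gamma^h\omega(d-h).
\]
By Lemma~\ref{lem:pairs}(b) and~\eqref{eq:levels},
\[
\sum_{(Y,Z)\in\cP_k}c(Y-Z)^2\le(k+1)q^{nk+4d^2}\,\Lambda\omega(2d-k).
\]
A second use of Cauchy--Schwarz now yields $\Sigma_k^2\le\Lambda^3\omega(d)^4\xi_k$, where
\[
\xi_k=2(k+1)\,q^{nk+4d^2+dh}\cdot\frac{\gamma^h\,\omega(d-h)\,\omega(2d-k)}{\omega(d)^3}.
\]
Thus~\eqref{eq:halasz} implies $\sum_k\sqrt{\xi_k}\ge1$.

It remains to estimate $\xi_k$. Since $\gamma\le\lambda$ and $k/2\le h\le k$, the last factor equals
\[
(\gamma/\lambda)^h\lambda^{-k}\,q^{-4[(d-h)^2+(2d-k)^2-3d^2]}\le(\gamma/\lambda^3)^{k/2}\,q^{-8d^2+24dk}.
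\]
Here $(\gamma/\lambda^3)^{1/2}=q^{-n-42\ell}$. As $1\le d\le3\ell/2$, we conclude that
\[
\xi_k\le2(k+1)\,q^{-4d^2+(25d-42\ell)k}\le2(k+1)\,16^{-1-k}\le8^{-1-k}.
\]
Hence $\sum_k\sqrt{\xi_k}\le1/(\sqrt8-1)<1$, a contradiction.
\end{proof}

\section{Step 2: A Global Restriction Gives a Cover}

From now on $n\ge1600t$ and $V=\F_q^n$. We first bound the character sums over matrices of a given rank. We then transfer this bound to a restriction and combine it with Step~1.

\begin{lem}\label{lem:eig}
Let $X$ be a uniformly random $m'\times n'$ matrix of rank $r$, where $r\le\min(m',n')$. If $0\le j\le\rank Y$, then $|\E[\chi_Y(X)]|\le4q^{-j(r-j)}$.
\end{lem}
\begin{proof}
After changing bases, $\chi_Y(X)=\psi(X_{11}+\dots+X_{dd})$ with $d\ge j$. Let $X'$ be the block of $X$ in the last $m'-j$ rows and the first $j$ columns. Add to each of the first $j$ rows of $X$ an independent, uniformly random linear combination of the last $m'-j$ rows. This preserves the distribution of $X$. Unless $X'=0$, it adds a uniformly random element of $\F_q$ to $X_{11}+\dots+X_{dd}$. Hence $|\E[\chi_Y(X)]|\le\Pr[X'=0]$.

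We can sample $X$ as $PQ$, where $P$ and $Q$ are independent and uniform among the $m'\times r$ and $r\times n'$ matrices of rank $r$. The last $m'-j$ rows of $P$ have rank at least $r-j$. They annihilate the first $j$ columns of a uniformly random $r\times n'$ matrix with probability at most $q^{-j(r-j)}$. Conditioning that matrix to have full rank costs a factor of at most $4$.
\end{proof}

\begin{lem}\label{lem:omega}
Let $T,S\le V$ satisfy $\dim T+\dim S\le2t$. Let $D_0\in\F_q^{n\times n}$, and suppose that $a=\dim(T\cap\ker D_0)$ and $b=\dim(S\cap\ker D_0^\top)$ are both less than $t$. Then
\[
\Omega=\{E\in\cL_{T,S}:\dim\ker(D_0+E)=t-1\}
\]
is nonempty, and every character $\chi_Y$ of the matrix space $\cL_{T,S}$ satisfies
\[
\bigl|\E_{E\in\Omega}[\chi_Y(E)]\bigr|\le4q^{-j(n-3t-j)}\qquad\text{for }0\le j\le\rank Y.
\]
\end{lem}
\begin{proof}
Put $H=S^\perp$, so that $\cL_{T,S}$ is the space of linear maps $V/T\to H$. Let $V_1=D_0^{-1}(H)$ and $T_1=T\cap V_1$. Every $D\in D_0+\cL_{T,S}$ has $D^{-1}(H)=V_1$ and agrees with $D_0$ on $T$. It therefore induces a map
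\[
\overline D:V_1/T_1\longrightarrow H/D_0(T_1).
\]
Let $n'$ and $m'$ be the dimensions of these two spaces, and note that $n'\ge n-2t$. We have
\[
\ker\overline D=(\ker D+T_1)/T_1,\qquad\coker\overline D\cong H/(H\cap\im D)\cong(H+\im D)/\im D.
\]
Moreover $T_1\cap\ker D=T\cap\ker D_0$ and $(H+\im D)^\perp=S\cap\ker D_0^\top$. So the kernel and cokernel of $\overline D$ have dimensions $\dim\ker D-a$ and $\dim\ker D-b$. It follows that $\dim\ker D=t-1$ if and only if $\overline D$ has rank
\[
r=n'+a-(t-1)=m'+b-(t-1).
\]
By our hypotheses, $n-3t\le r\le\min(m',n')$.

Now $\overline{D_0+E}=\overline{D_0}+\pi(E)$, where $\pi(E)=PEQ$ for the inclusion $Q:V_1/T_1\to V/T$ and the projection $P:H\to H/D_0(T_1)$. As $Q$ is injective and $P$ is surjective, the linear map $\pi$ is onto. Hence $\Omega$ is a nonempty union of cosets of $\ker\pi$, and for uniform $E\in\Omega$ the matrix $\overline{D_0}+\pi(E)$ is uniform among those of rank $r$.

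If $\chi_Y$ is nontrivial on $\ker\pi$, its average over $\Omega$ is zero. Otherwise $\chi_Y=\chi_{Y'}\circ\pi$ for some $Y'$. In that case $Y=P^\top Y'Q^\top$, so $\rank Y'\ge j$, and Lemma~\ref{lem:eig} gives the bound.
\end{proof}

\begin{definition}[Core]
A \emph{core} of $\cF\subseteq\F_q^{n\times n}$ is a restriction $\rho$ such that $\cF$ is $q^{n/2}$-global in $\rho$ and $\mu_\rho(\cF)\ge q^{-4nt}$.
\end{definition}

\begin{prop}\label{prop:cover}
Let $\cF\subseteq\F_q^{n\times n}$ be $(t-1)$-intersection-free, and let $\rho=A_0+\cL_{T,S}$ be a core of $\cF$ of size at most $2t$. Let $\cG$ consist of those $B\in\cF$ for which
\[
\dim\bigl(T\cap\ker(A_0-B)\bigr)<t\quad\text{and}\quad\dim\bigl(S\cap\ker(A_0-B)^\top\bigr)<t.
\]
Then $\mu(\cG)<q^{-4nt}$.
\end{prop}
\begin{proof}
Suppose not. By averaging, $\cG$ has measure at least $q^{-4nt}$ in some coset $B_0+\cL_{T,S}$, and we may take $B_0\in\cG$. On $\cL_{T,S}$, define $f(E)=1_{\cF}(A_0+E)$ and $g(E)=1_{\cG}(B_0+E)$. Take $\Omega$ from Lemma~\ref{lem:omega} with $D_0=A_0-B_0$, and put $\eta(Y)=\E_{E\in\Omega}[\chi_Y(E)]$.

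For $E\in\Omega$ and $E'\in\cL_{T,S}$, the matrices $A_0+E'+E$ and $B_0+E'$ differ by a matrix of nullity $t-1$, so they cannot both lie in $\cF$. Thus
\begin{equation}\label{eq:zero}
0=\E_{E\in\Omega}\,\E_{E'}\bigl[f(E'+E)g(E')\bigr]=\E[f]\,\E[g]+\sum_{Y\ne0}\eta(Y)\widehat f(Y)\overline{\widehat g(Y)}.
\end{equation}

Apply Theorem~\ref{thm:level} with $\ell=4t$, taking $\gamma=q^{n/2}$ for $f$ and $\gamma=q^n$ for $g$. For $1\le d\le8t$ this gives
\[
\sum_{\rank Y=d}|\widehat f(Y)\widehat g(Y)|\le\sqrt{W_d(f)W_d(g)}\le q^{d(11n/12+112t)}\,\E[f]\,\E[g],
\]
while Lemma~\ref{lem:omega} with $j=d$ gives $|\eta(Y)|\le4q^{-d(n-11t)}$ for these $Y$. For the remaining ranks, Parseval's identity gives
\[
\sum_{\rank Y>8t}|\widehat f(Y)\widehat g(Y)|\le\sqrt{\E[f]\,\E[g]}\le q^{4nt}\,\E[f]\,\E[g],
\]
while Lemma~\ref{lem:omega} with $j=8t$ gives $|\eta(Y)|\le4q^{-8t(n-11t)}$. Dividing~\eqref{eq:zero} by $\E[f]\,\E[g]$ and using $n\ge1600t$, we arrive at
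\[
1\le\sum_{d\ge1}4q^{-d(n/12-123t)}+4q^{-4nt+88t^2}\le\sum_{d\ge1}4\cdot2^{-10d}+4\cdot2^{-10}<1,
\]
a contradiction.
\end{proof}

\section{Step 3: The Smallest Restriction}\label{sec:step3}

\subsection{Finding the Umvirate}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $\gamma=q^{n/2}$. Lemma~\ref{lem:global}, applied to the whole space, gives a core $\rho$ with $\gamma^{|\rho|}\mu(\cF)\le1$, and hence with $|\rho|\le2t$. Let $A_0+\cL_{T,S}$ be a core of minimum size $k$, so that $k\le2t$.

Each $t$-dimensional subspace of $T$ determines a $t$-umvirate containing $A_0$, and each $t$-dimensional subspace of $S$ determines a dual one. Let $\cU_1,\dots,\cU_N$ be these families. Proposition~\ref{prop:cover} says that
\begin{equation}\label{eq:cover}
\mu\bigl(\cF\setminus(\cU_1\cup\dots\cup\cU_N)\bigr)<q^{-4nt}.
\end{equation}
Since $\mu(\cF)>q^{-4nt}$, we have $N\ge1$, and so $k\ge t$. If $k=t$, then $N=1$ and we are done.

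Suppose that $k>t$. The subspaces above give distinct subspaces of codimension $k-t$ in the external direct sum $T\oplus S$, so
\[
N\le q^{k(k-t)}\le q^{2t(k-t)}.
\]
We claim that $\mu_{\cU_i}(\cF)\le\gamma^{t-k}$ for every $i$. Otherwise, Lemma~\ref{lem:global} gives a restriction $\rho$ of $\cU_i$ in which $\cF$ is $\gamma$-global and
\[
1\ge\mu_\rho(\cF)>\gamma^{|\rho|-k}\ge\gamma^{-t}\ge q^{-4nt}.
\]
Then $\rho$ is a core of size less than $k$, which is impossible. The claim and~\eqref{eq:cover} now give
\[
\mu(\cF)<q^{-nt}\bigl(q^{2t}/\gamma\bigr)^{k-t}+q^{-4nt}\le q^{-nt}\bigl(q^{2t-n/2}+q^{-3nt}\bigr)<q^{-nt-n/4},
\]
contrary to the hypothesis.
\end{proof}

\subsection{Forbidden Intersections in $\GL(n,q)$}\label{sec:gl}

To pass from stability to the exact result, we show that a single matrix outside the umvirate excludes more than the error term of Theorem~\ref{thm:stability} can make up for.

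\begin{lem}\label{lem:outside}
Let $\cU$ be a $t$-umvirate that meets $\GL(n,q)$, and let $B\in\GL(n,q)\setminus\cU$. At least $\frac14q^{n^2-3nt}$ matrices $A\in\cU\cap\GL(n,q)$ satisfy $\dim\ker(A-B)=t-1$.
\end{lem}
\begin{proof}
Multiplying on the left by $B^{-1}$, we may assume that $B=I$. Then $\cU$ is given by an injective map $\phi:T\to V$ whose fixed vectors form a space of dimension at most $t-1$. Let $K=T+\phi(T)$. Choose $T\le T'\le K$ as large as possible such that $\phi$ extends to an injective linear map $\phi':T'\to K$ with no new fixed vectors.

We claim that $\phi'(T')=T'$. If not, then $T'\ne K$, and there is some $x\in\phi'(T')\setminus T'$. The sets $\phi'(T')$ and $x+(\phi'-I)(T')$ each have at most $|K|/2$ elements, and both contain $x$. So some $y\in K$ lies in neither. Extend $\phi'$ by $x\mapsto y$. The extension is injective because $y$ avoids the first set, and it has no new fixed vectors because $y$ avoids the second. This contradicts the choice of $T'$.

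Thus $\phi'$ is an automorphism of $T'$, and $\dim T'\le2t$. Taking its direct sum with the identity on at most $t-1$ further dimensions, we obtain an automorphism $A_1$ of a subspace of $V$ that extends $\phi$ and has a fixed space of dimension exactly $t-1$. This subspace has codimension $z\ge n-3t+1$. Every matrix
\[
A=\begin{pmatrix}A_1&*\\0&A_2\end{pmatrix},\qquad\text{with $A_2$ and $A_2-I$ in $\GL(z,q)$},
\]
has the required properties.

Choose $\theta$ with $\F_q(\theta)=\F_{q^z}$, and note that $\theta\ne0,1$. For $A_2$ we may take any conjugate of multiplication by $\theta$ on $\F_{q^z}\cong\F_q^z$. The centralizer of this map in $\GL(z,q)$ is $\F_{q^z}^\times$, so it has at least $\frac14q^{z^2-z}$ conjugates. The block $*$ has $q^{z(n-z)}$ possible values. Altogether we obtain at least $\frac14q^{zn-z}\ge\frac14q^{n^2-3nt}$ matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
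Let $m_t=\prod_{i=t}^{n-1}(q^n-q^i)$. The $t$-umvirates of $\GL(n,q)$ and their duals are $(t-1)$-intersection-free and have size $m_t$. It therefore suffices to show that every $(t-1)$-intersection-free $\cF\subseteq\GL(n,q)$ with $|\cF|\ge m_t$ is contained in one of them.

Such a family has $\mu(\cF)\ge q^{-nt}/4$, so Theorem~\ref{thm:stability} gives $\cU$ with $|\cF\setminus\cU|<q^{n^2-4nt}$. Transposing if necessary, we may assume that $\cU$ is a $t$-umvirate. It meets $\cF$, and so $|\cU\cap\GL(n,q)|=m_t$. If there were some $B\in\cF\setminus\cU$, then none of the matrices provided by Lemma~\ref{lem:outside} could belong to $\cF$, and we would have
\[
|\cF|<m_t-\tfrac14q^{n^2-3nt}+q^{n^2-4nt}<m_t.
\]
Hence $\cF\subseteq\cU\cap\GL(n,q)$, as required.
\end{proof}

\begin{rem}
The same argument proves Theorem~\ref{thm:main} for $\SL(n,q)$, with $m_t/(q-1)$ in place of $m_t$. A family of this size has measure at least $q^{-nt-3}$, so Theorem~\ref{thm:stability} applies. In Lemma~\ref{lem:outside} we must also arrange that $\det A=1$, that is, we must prescribe the norm of $\theta$. This is possible because each nonzero value of the norm is taken more than $q^{z-1}$ times, while fewer than $q^{z/2+1}\le q^{z-1}$ elements of $\F_{q^z}$ lie in proper intermediate fields.
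\end{rem}

\begin{thebibliography}{EvKL24}

\bibitem[Del78]{Del78}
P.~Delsarte.
Bilinear forms over a finite field, with applications to coding theory.
\emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

\bibitem[EKL22]{EKL22}
D.~Ellis, G.~Kindler, and N.~Lifshitz.
An analogue of Bonami's Lemma for functions on spaces of linear maps, and 2-2 Games.
arXiv:2209.04243, 2022.

\bibitem[EKL23]{EKL23}
D.~Ellis, G.~Kindler, and N.~Lifshitz.
Forbidden intersection problems for families of linear maps.
\emph{Discrete Analysis}, 2023:19, 32 pp.

\bibitem[EKR61]{EKR61}
P.~Erd\H{o}s, C.~Ko, and R.~Rado.
Intersection theorems for systems of finite sets.
\emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem[ES23]{ES23}
A.~Ernst and K.-U.~Schmidt.
Intersection theorems for finite general linear groups.
\emph{Math. Proc. Cambridge Philos. Soc.}, 175:129--160, 2023.

\bibitem[EvKL24]{EvKL24}
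S.~Evra, G.~Kindler, and N.~Lifshitz.
Polynomial Bogolyubov for special linear groups via tensor rank.
Preprint, 2024.

\bibitem[FF85]{FF85}
P.~Frankl and Z.~F\"uredi.
Forbidding just one intersection.
\emph{J. Combin. Theory Ser. A}, 39:160--176, 1985.

\bibitem[IK26]{IK26}
F.~Ihringer and A.~Kupavskii.
Structure of $t$-intersecting families of vector spaces.
arXiv:2605.02698, 2026.

\bibitem[KLS26]{KLS26}
E.~Kelman, N.~Lindzey, and O.~Sheinfeld.
Forbidden intersection theorems for matrix spaces.
arXiv:2606.12380, 2026.

\bibitem[KMS23]{KMS23}
S.~Khot, D.~Minzer, and M.~Safra.
Pseudorandom sets in Grassmann graph have near-perfect expansion.
\emph{Ann. of Math.}, 198:1--92, 2023.

\bibitem[KZ24]{KZ24}
A.~Kupavskii and D.~Zakharov.
Spread approximations for forbidden intersections problems.
\emph{Adv. Math.}, 445:109653, 2024.

\bibitem[LH12]{LH12}
Y.~Li and S.~Hu.
Gauss sums over some matrix groups.
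\emph{J. Number Theory}, 132:2967--2976, 2012.

\bibitem[Mon71]{Mon71}
H.~L.~Montgomery.
\emph{Topics in Multiplicative Number Theory}.
Lecture Notes in Mathematics 227, Springer, 1971.

\end{thebibliography}

\end{document}
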